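# Imaginary parabolic induction preserves simplicity for all modules of nonzero level

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider induction to an affine Kac–Moody algebra from a parabolic subalgebra whose Levi factor contains the Heisenberg subalgebra. At nonzero level, this functor was known to preserve simplicity for tensor weight modules and for several families built from Whittaker modules. We prove that it does so for every module, and that it is fully faithful and preserves submodule lattices. We also give a simplicity criterion valid at every level, and make it explicit at level zero for a class that includes all smooth modules. Finally, we determine exactly which one-dimensional central extensions of equivariant current algebras, given by the standard cocycles, satisfy the nonzero-level theorem.

## 1. Introduction

### 1.1. Setting

We work over $\mathbb C$. Let $\mathfrak g$ be a finite-dimensional simple Lie algebra with Killing form $(\,,)$, Cartan subalgebra $\mathfrak h$ and simple roots $\alpha_i$, $i\in I$. Fix $J\subsetneq I$, and define $z\in\mathfrak h$ by $\alpha_i(z)=0$ for $i\in J$ and $\alpha_i(z)=1$ otherwise. Let $\mathfrak g_j$ be the $j$-eigenspace of $\operatorname{ad}z$, and put
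$$\mathfrak l=\mathfrak g_0,\qquad \mathfrak l'=[\mathfrak l,\mathfrak l],\qquad \mathfrak u_\pm=\bigoplus_{\pm j>0}\mathfrak g_j .$$
The Lie algebra $\mathfrak u_+$ is generated by $\mathfrak g_1$.

Let $\sigma$ be a diagram automorphism of order $r\in\{1,2,3\}$ preserving $J$. Let it act on $\mathbb C[t^{\pm1}]$ by multiplying $t$ by a primitive $r$-th root of unity. For a $\sigma$-stable subspace $\mathfrak a\subset\mathfrak g$, put $L\mathfrak a=(\mathfrak a\otimes\mathbb C[t^{\pm1}])^\sigma$. Every affine Kac–Moody algebra has the form
$$\mathcal G=L\mathfrak g\oplus\mathbb Cc\oplus\mathbb CD,$$
where $c$ is central and $D$ is the degree derivation [K, Chapters 7–8]. Put
$$\mathcal L=L\mathfrak l\oplus\mathbb Cc\oplus\mathbb CD,\qquad \mathcal U_\pm=L\mathfrak u_\pm .$$
All our results also hold if $D$ is omitted from both $\mathcal G$ and $\mathcal L$.

For an $\mathcal L$-module $V$, let $\mathcal U_+$ act on $V$ by zero and define
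$$M(V)=U(\mathcal G)\otimes_{U(\mathcal L\oplus\mathcal U_+)}V\cong U(\mathcal U_-)\otimes V .$$
We identify $V$ with $1\otimes V$. If $c$ acts by a scalar, that scalar is the *level*.

### 1.2. Previous results

Futorny [F] proved that imaginary Verma modules are simple exactly at nonzero level. For simple $V$ of nonzero level, the best results we know establish simplicity of $M(V)$ in the following cases.

* **Tensor weight modules.** Here $V$ is a tensor product of a weight module over the affine part of $\mathcal L$ and a graded module over the complementary Heisenberg algebra. This is due to Guerrini, Kashuba, Morales, de Oliveira and Santos [GKMOS], and includes all weight modules when $\mathfrak l=\mathfrak h$. It extends [BBFK] and removes an admissibility hypothesis of Futorny and Kashuba [FK2].
* **Whittaker and mixed tensor modules.** Cardoso and Futorny [CF] treat tensor products whose Heisenberg factor is a Whittaker module, extending Christodoulopoulou [Ch]. Futorny and Tantubay [FT] complete the proof in [Ch] and treat further Whittaker modules for $\mathfrak l=\mathfrak h$ in the untwisted case.

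There is also a variant in which half of the complementary Heisenberg algebra is moved into the nilradical. For this variant, weight modules are treated in [FK1]. Whittaker modules and their tensor products with evaluation modules are treated in [CF].

Each of these results restricts the form of $V$. Even simple weight modules need not be tensor modules (Example 5.2).

### 1.3. New results

Our main theorem removes all weight, tensor and Whittaker hypotheses.

**Theorem A.** *Let $V$ be any $\mathcal L$-module on which $c$ acts injectively.*

1. *$M(V)^{\mathcal U_+}=V$, and every nonzero submodule of $M(V)$ meets $V$ nontrivially.*
2. *$M(V)$ is simple if and only if $V$ is simple.*
3. *The functor $M$ is an equivalence from the category of such modules $V$ to the category of $\mathcal G$-modules on which $c$ acts injectively and which are generated by their $\mathcal U_+$-invariants.*
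4. *If $c$ acts by a nonzero scalar, then $V'\mapsto M(V')$ is an isomorphism from the submodule lattice of $V$ to that of $M(V)$.*

The same statements hold for the variant just mentioned (Corollary 5.1). Parts (1) and (3) answer the first question in the closing remark of [FK2], which was posed there for admissible tensor modules.

Now allow $c$ to act arbitrarily, and define
$$K(V)=\Big\{\sum_i y_i\otimes w_i\in L\mathfrak g_{-1}\otimes V\ :\ \sum_i[x,y_i]w_i=0\ \text{ for all }x\in L\mathfrak g_1\Big\}.$$

**Theorem B.** *For every $\mathcal L$-module $V$, we have $M(V)^{\mathcal U_+}=V$ if and only if $K(V)=0$. The module $M(V)$ is simple if and only if $V$ is simple and $K(V)=0$.*

At level zero we make this criterion explicit under the following condition.

> **(F)** For every $b\in L\mathfrak l'$ and every finite subset of $V$, there is a nonzero $f\in\mathbb C[t^{\pm r}]$ such that $fb$ kills that subset.

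Let $\Pi=\frac1r\sum_{k=0}^{r-1}\sigma^k$ and $a(n)=\Pi(a\otimes t^n)$. Call $V$ *smooth* if each vector is killed by $a(n)$ for all $a\in\mathfrak l$ and all large $n$.

Condition (F) is vacuous if $\mathfrak l=\mathfrak h$. It holds whenever the action of $L\mathfrak l'$ is smooth, so it holds for Whittaker modules. It also holds for tensor products of such modules with evaluation modules.

For $i\notin J$, let $\mathfrak l_i$ be the ideal of $\mathfrak l$ generated by the coroot $\alpha_i^\vee$.

**Theorem C.** *Let $V$ be a simple $\mathcal L$-module of level zero satisfying* (F). *Then $M(V)$ is reducible if and only if there are $i\notin J$, $s\ge0$ and $\phi_1,\dots,\phi_s\in\operatorname{End}_{L\mathfrak l}(V)$ such that, on $V$,*
$$a(n)+\phi_1a(n+1)+\dots+\phi_sa(n+s)=0\qquad(a\in\mathfrak l_i,\ n\in\mathbb Z).\tag{1}$$
*If $V$ is smooth, then $M(V)$ is reducible if and only if, for some $i\notin J$, all $a(n)$ with $a\in\mathfrak l_i$ and $n\in\mathbb Z$ act on $V$ by zero.*

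For one-dimensional $V$, this recovers the known criterion for reduced imaginary Verma modules [F]. When $D$ is omitted, the one-dimensional case is an exp-polynomial condition of a familiar kind (compare [GLZ]).

Finally, Section 2 replaces $\mathbb C[t^{\pm1}]$ by a finitely generated domain $S$, and the residue by a functional $\kappa$ on the Kähler differentials $\Omega_S$. We say that $\kappa$ has *full support* if $\kappa(g\,\Omega_S)\ne0$ for every nonzero $g\in S$.

**Theorem D.** *In the setting of Section 2, Theorem B always holds. If $\kappa$ has full support, then Theorem A holds. If it does not, then at every level there is a simple $V$ with $M(V)$ reducible.*

Full support holds for the usual central extensions of multiloop algebras, and for every nonzero $\kappa$ in the case of Krichever–Novikov current algebras. For earlier work on imaginary Verma modules over double affine algebras, see [JW].

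### 1.4. Method

Section 3 reduces the problem to $K(V)$. It develops the idea, used in [BBFK], of separating terms by acting with a sufficiently generic current.

The main new step is in Section 4. We combine currents with Grassmann coefficients. In the anticommutator of two such combinations, the noncentral terms cancel. The equations defining $K(V)$ then become a linear system over a Clifford algebra that is finite over a polynomial ring. By Nakayama's lemma, it suffices to study this system at one specialization, where a positivity argument applies.

The use of Grassmann coefficients recalls Rosset's proof of the Amitsur–Levitzki identity [R]. The positivity argument is of the kind familiar for Dirac operators [P]. The proofs use none of the results listed in §1.2.

## 2. The general setting

Let $S\neq\mathbb C$ be a finitely generated commutative $\mathbb C$-algebra that is a domain. Let a finite group $\Gamma$ act faithfully on $S$, and act on $\mathfrak g$ by automorphisms fixing $z$. Then $R=S^\Gamma$ is an infinite-dimensional finitely generated domain, and $S$ is finite over $R$.

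For a $\Gamma$-stable subspace $\mathfrak a\subset\mathfrak g$, put $L\mathfrak a=(\mathfrak a\otimes S)^\Gamma$. This is a torsion-free $R$-module. On $L\mathfrak g$ we have the $R$-bilinear pointwise bracket $[\,,]_0$ and the $R$-valued form $(\,,)$.

Let $\kappa:\Omega_S\to\mathbb C$ be a $\Gamma$-invariant linear functional vanishing on $dS$. Define $\mathcal G=L\mathfrak g\oplus\mathbb Cc$, with $c$ central, by the standard cocycle:
$$[a,b]=[a,b]_0+\kappa\big((da,b)\big)\,c,\qquad \big(d(x\otimes f),\,y\otimes g\big)=(x,y)\,g\,df .$$
Put $\mathcal L=L\mathfrak l\oplus\mathbb Cc$ and $\mathcal U_\pm=L\mathfrak u_\pm$, and define $M(V)$ and $K(V)$ as before.

The affine case is $S=\mathbb C[t^{\pm1}]$, $\Gamma=\langle\sigma\rangle$, $\kappa=\operatorname{Res}$. In this case we may adjoin $D$ to $\mathcal G$ and $\mathcal L$. This changes neither the space $M(V)$ nor the action of $\mathcal U_+$ on it, and the proofs of Theorems A and B apply with or without $D$.

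The following functionals have full support.

* The residue on $\mathbb C[t^{\pm1}]$, since $\operatorname{Res}(g\,t^n\,dt)\ne0$ for some $n$ if $g\ne0$.
* For $S=\mathbb C[t_1^{\pm1},\dots,t_m^{\pm1}]$, the functional sending $\sum f_i\,dt_i/t_i$ to the constant term of $\sum k_if_i$, where $0\neq(k_i)\in\mathbb C^m$. The reason is the same.
* Every nonzero $\kappa$ on a smooth affine curve. A form agrees with an exact form to any prescribed order at the finitely many zeros of $g$, so $\Omega_S=g\,\Omega_S+dS$.

**Evaluation.** Let $X^\circ$ be the dense open set of closed points of $\operatorname{Spec}S$ with trivial stabilizer. If $p_1,\dots,p_n\in X^\circ$ lie in distinct orbits, then
$$\operatorname{ev}:L\mathfrak a\to\mathfrak a^{\oplus n},\qquad a\mapsto(a(p_1),\dots,a(p_n)),$$
is surjective. To see this, interpolate the prescribed values at the $p_\nu$ and zero at the other points of their orbits, and then sum over $\Gamma$.

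A nonzero element of $L\mathfrak a$ is nonzero somewhere on $X^\circ$, and its zero set is $\Gamma$-stable. Hence the points can be chosen so that $\operatorname{ev}$ is injective on any given finite-dimensional subspace.

**Depth.** The grading of $\mathfrak g$ gives a grading $M(V)=\bigoplus_{j\ge0}M_j$ with
$$M_0=V,\qquad M_1=L\mathfrak g_{-1}\otimes V,\qquad (L\mathfrak g_k)M_j\subset M_{j-k}.$$
We call $j$ the *depth*. It is preserved by $\mathcal L$.

A vector is *singular* if $\mathcal U_+$ kills it. The space $K(V)$ consists exactly of the singular vectors in $M_1$, so it is an $\mathcal L$-submodule. Since $\mathcal U_+$ lowers depth, every nonzero submodule of $M(V)$ contains a nonzero singular vector.

## 3. Reduction to depth one

In this section $\kappa$ and $V$ are arbitrary. For $b\in\mathcal G=\mathcal U_-\oplus\mathcal L\oplus\mathcal U_+$, write $b^-$ and $b^0$ for its first two components.

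**Proposition 3.1.** *If $M(V)$ has a singular vector outside $V$, then $K(V)\ne0$.*

*Proof.* Let $v\notin V$ be singular, and let $m\ge1$ be its degree in the PBW filtration of $U(\mathcal U_-)\otimes V$. Fix an expression of $v$ as a finite sum of terms
$$y_1\cdots y_k\otimes w,\qquad k\le m,\quad y_j\in\mathcal U_-,\quad w\in V.$$
We write $\sum_{(v)}$ for summation over these terms.

For $B=\{i_1<\dots<i_l\}\subset\{1,\dots,k\}$, put
$$[x;y_B]=[\dots[[x,y_{i_1}],y_{i_2}],\dots,y_{i_l}],\qquad [x;y_\emptyset]=x .$$
Let $y_{B^c}$ be the ordered product of the remaining $y_j$. By induction on $k$,
$$x\,y_1\cdots y_k=\sum_B y_{B^c}\,[x;y_B].\tag{2}$$

*Step 1.* We claim that, for every $x\in\mathcal U_+$,
$$\sum_{(v)}\sum_B y_{B^c}\otimes[x;y_B]^-\otimes w=0\quad\text{in }U(\mathcal U_-)\otimes\mathcal U_-\otimes V.\tag{3}$$

Fix $x$. Let $F\subset\mathcal U_-$ be the Lie subalgebra over $\mathbb C$ generated by all the $y_j$ and $[x;y_B]^-$ that occur. It is finite-dimensional because $\mathcal U_-$ is nilpotent.

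Choose a nonzero nonunit $h\in R$. It is also a nonunit in $S$, so $\bigcap_n h^nS=0$ by Krull's intersection theorem. Since $F$ is finite-dimensional, $F\cap(\mathfrak g\otimes h^nS)=0$ for large $n$. For such $n$, the element $f=h^n$ satisfies $F\cap fF=0$.

We have $[fx;y_B]^-=f\,[x;y_B]^-$. Applying (2) to $(fx)v=0$ therefore gives
$$\sum_{(v)}\sum_B y_{B^c}\cdot\big(f\,[x;y_B]^-\big)\otimes w\ \in\ U(F)\otimes V.$$
Take an ordered basis of $\mathcal U_-$ that begins with a basis of $F$, followed by $f$ times that basis. The PBW theorem shows that the map
$$U(F)\otimes F\to U(\mathcal U_-)/U(F),\qquad u\otimes b\mapsto u\cdot(fb),$$
is injective. This proves (3).

Now apply (2) to $xv=0$ and use (3). We obtain
$$\sum_{(v)}\sum_B y_{B^c}\otimes[x;y_B]^0\,w=0\quad\text{in }U(\mathcal U_-)\otimes V.\tag{4}$$

*Step 2.* The subset $B=\emptyset$ contributes nothing to (3) or (4). Hence the first tensor factors in these identities have PBW degree at most $m-1$. Only the terms with $k=m$ and $|B|=1$ contribute to their symbols of degree $m-1$.

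Consider
$$\Delta=\sum_{(v),\,k=m}\ \sum_{i=1}^m\Big(\prod_{j\ne i}y_j\Big)\otimes y_i\otimes w\ \in\ \operatorname{Sym}^{m-1}(\mathcal U_-)\otimes\mathcal U_-\otimes V .$$
Multiplying its first two factors gives $m$ times the symbol of $v$, so $\Delta\ne0$. Applying a suitable linear functional to the first factor, we obtain a nonzero tensor $\sum_i b_i\otimes w_i\in\mathcal U_-\otimes V$. We write it with the $w_i$ linearly independent.

Apply the same functional to the symbols of degree $m-1$ in (3) and (4). For all $x\in\mathcal U_+$, this gives
$$\sum_i[x,b_i]^-\otimes w_i=0,\qquad \sum_i[x,b_i]^0\,w_i=0.\tag{5}$$

*Step 3.* By (5), $[x,b_i]^-=0$ for every $i$ and every $x\in L\mathfrak g_1$. So, for $j\ge2$, the component $b$ of $b_i$ in $L\mathfrak g_{-j}$ commutes with $L\mathfrak g_1$.

For $p\in X^\circ$, the value $b(p)$ then commutes with $\mathfrak g_1$, and hence with $\mathfrak u_+$. For every $e\in\mathfrak g_j$ we get
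$$j\,(e,b(p))=(z,[e,b(p)])=0 .$$
Thus $b(p)=0$ for all $p\in X^\circ$, and so $b=0$.

Therefore every $b_i$ lies in $L\mathfrak g_{-1}$. The second identity in (5) now says that $\sum_i b_i\otimes w_i\in K(V)$. ∎

**Proof of Theorem B.** The first assertion follows from Proposition 3.1, since $K(V)$ consists of singular vectors of depth one.

Suppose $V$ is simple and $K(V)=0$. Every nonzero submodule of $M(V)$ contains a nonzero singular vector, which lies in $V$. It therefore contains $V$ and equals $M(V)$.

Conversely, suppose $M(V)$ is simple. Then $V$ is simple because $M$ is exact and faithful. The submodule $U(\mathcal G)K(V)=U(\mathcal U_-)K(V)$ lies in positive depth, so it is proper and hence zero. ∎

## 4. Vanishing in depth one

Throughout this section, $\kappa$ has full support. We prove the following.

**Proposition 4.1.** *For any $\mathcal L$-module $V$, every element of $K(V)$ is killed by a power of $c$.*

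### 4.1. An invertible Clifford matrix

For a space $E$ with a symmetric bilinear form, let $\operatorname{Cl}(E)$ be the algebra generated by elements $\gamma(a)$, linear in $a\in E$, with relations
$$\gamma(a)\gamma(b)+\gamma(b)\gamma(a)=(a,b).$$
Let $\mathfrak s=\mathfrak g^{\oplus n}$, with its Killing form. Grade it by the diagonal copy of $z$, which we again denote by $z$.

**Lemma 4.2.** *For any bases $e_1,\dots,e_m$ of $\mathfrak s_1$ and $e'_1,\dots,e'_m$ of $\mathfrak s_{-1}$, the matrix $T=\big(\gamma([e_j,e'_i])\big)_{j,i}$ is invertible over $\operatorname{Cl}(\mathfrak s_0)$.*

*Proof.* Let $*$ be the antilinear anti-involution of $\mathfrak s$ associated with the standard compact real form. Then $z^*=z$ and $\mathfrak s_j^*=\mathfrak s_{-j}$, and $(a,b^*)$ is a positive definite Hermitian form. A change of bases multiplies $T$ on both sides by invertible scalar matrices. So we may assume that the $e_j$ are orthonormal and that $e_j'=e_j^*$.

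Choose an orthonormal basis $b_k$ of $\mathfrak s_0$ with $b_k^*=b_k$. The elements $\sqrt2\,\gamma(b_k)$ are anticommuting involutions. Give $\operatorname{Cl}(\mathfrak s_0)$ the Hermitian inner product for which their ordered monomials form an orthonormal basis.

Left multiplication by $\sqrt2\,\gamma(b_k)$ is a signed permutation of this basis and an involution, so it is self-adjoint. Hence the adjoint of $\gamma(a)$ is $\gamma(a^*)$. Since $[e_j,e_i^*]^*=[e_i,e_j^*]$, the matrix $T$ acts self-adjointly on the space of columns $\operatorname{Cl}(\mathfrak s_0)^m$.

We have $(z,[e_j,e_i^*])=([z,e_j],e_i^*)=\delta_{ij}$, and therefore
$$\gamma(z)\,T+T\,\gamma(z)=1 .$$
If $Tu=0$, then
$$\|u\|^2=\langle\gamma(z)Tu,u\rangle+\langle\gamma(z)u,Tu\rangle=0 .$$
So $T$ is injective on a finite-dimensional space, and hence bijective. Its inverse commutes with right multiplication by $\operatorname{Cl}(\mathfrak s_0)$, so it is given by a matrix over that algebra. ∎

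### 4.2. Test functions

For $g\in R$, define an alternating form on $R$ by
$$\omega_g(f,f')=\kappa\big(g\,(f'\,df-f\,df')\big).$$
Here a prime is a label and does not denote a derivative. For $a,b\in L\mathfrak g$ and $f,f'\in R$,
$$[fa,f'b]=ff'[a,b]_0+\kappa\big(ff'(da,b)+(a,b)f'\,df\big)c .$$
Antisymmetrizing in $f$ and $f'$ gives
$$[fa,f'b]-[f'a,fb]=\omega_{(a,b)}(f,f')\,c.\tag{6}$$

**Lemma 4.3.** *If $g\neq0$, then $\omega_g$ is nonzero on every subspace $W\subset R$ of finite codimension.*

*Proof.* Suppose $\omega_g(W,W)=0$. Let $h_1,\dots,h_l$ generate $R$ as an algebra. The subspace
$$W'=\{f\in W: h_if\in W\text{ for all }i\}$$
has finite codimension in $R$. The Leibniz rule gives
$$\omega_g(h_if,f')-\omega_g(f,h_if')=2\,\kappa(gff'\,dh_i).$$
So $\kappa(gff'\,dh_i)=0$ for all $f,f'\in W'$ and all $i$.

Requiring the same equalities for $f'$ in a complement of $W'$ imposes finitely many linear conditions on $f\in W'$. Since $W'$ is infinite-dimensional, some nonzero $f$ satisfies them. For this $f$ we have $\kappa(gf\,R\,dR)=0$. Averaging over $\Gamma$ and using the invariance of $\kappa$ gives $\kappa(gf\,S\,dR)=0$.

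The extension of fraction fields of $R\subset S$ is finite and separable. Hence $\Omega_S/S\,dR=\Omega_{S/R}$ is a finitely generated torsion $S$-module, and it is killed by some nonzero $u\in S$. Then $\kappa(gfu\,\Omega_S)=0$, which contradicts full support. ∎

**Lemma 4.4.** *Let $g_1,\dots,g_q\in R$ be linearly independent, and let $W\subset R$ have finite codimension. Let $P$ be a nonzero homogeneous polynomial of degree $e$ in $q$ variables, and let $\Lambda$ be the Grassmann algebra on $\theta_1,\dots,\theta_{2e}$. Then there are $f_1,\dots,f_{2e}\in W$ such that the central elements*
$$\eta_k=\sum_{\mu<\nu}\omega_{g_k}(f_\mu,f_\nu)\,\theta_\mu\theta_\nu\in\Lambda$$
*satisfy $P(\eta_1,\dots,\eta_q)\ne0$.*

*Proof.* The case $e=0$ is trivial. Put $\xi(f,f')=(\omega_{g_k}(f,f'))_k\in\mathbb C^q$. As $f,f'$ range over any subspace of finite codimension, these vectors span $\mathbb C^q$. Otherwise some nonzero linear combination of the $g_k$ would contradict Lemma 4.3.

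For $\nu=1,\dots,e$ in turn, choose $f_{2\nu-1},f_{2\nu}\in W$ with the following two properties:

* both are orthogonal to all previously chosen $f_\mu$ for all the forms $\omega_{g_k}$;
* the vector $\xi_\nu=\xi(f_{2\nu-1},f_{2\nu})$ satisfies $\partial_{\xi_\nu}\cdots\partial_{\xi_1}P\ne0$.

The first condition defines a subspace of finite codimension. Within it the second can be met, because a nonconstant polynomial has nonzero derivative along some member of any spanning set.

Put $\epsilon_\nu=\theta_{2\nu-1}\theta_{2\nu}$. These elements commute and square to zero, and $(\eta_1,\dots,\eta_q)=\sum_\nu\epsilon_\nu\xi_\nu$. Hence
$$P(\eta_1,\dots,\eta_q)=(\partial_{\xi_e}\cdots\partial_{\xi_1}P)\,\epsilon_1\cdots\epsilon_e\ne0.\qquad∎$$

### 4.3. Proof of Proposition 4.1

Let $\sum_{i=1}^s y_i\otimes w_i\in K(V)$, with the $y_i\in L\mathfrak g_{-1}$ linearly independent.

*Step 1: a generic Clifford algebra.* Choose points $p_1,\dots,p_n\in X^\circ$ in distinct orbits such that the vectors $\operatorname{ev}y_i$ are linearly independent in $\mathfrak s=\mathfrak g^{\oplus n}$. Choose $x_1,\dots,x_m\in L\mathfrak g_1$ whose evaluations form a basis of $\mathfrak s_1$. Put
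$$a_{ji}=[x_j,y_i]_0\in L\mathfrak l .$$
Let $E\subset L\mathfrak l$ be a finite-dimensional subspace that contains all $a_{ji}$ and satisfies $\operatorname{ev}E=\mathfrak s_0$.

Let $g_1,\dots,g_q$ be a basis of the span of $(E,E)\subset R$. For $a,b\in E$, write $(a,b)=\sum_k\beta_k(a,b)\,g_k$ with $\beta_k(a,b)\in\mathbb C$.

Put $A=\mathbb C[\rho_1,\dots,\rho_q]$. Let $C$ be the $A$-algebra generated by elements $\psi(a)$, $\mathbb C$-linear in $a\in E$, with relations
$$\psi(a)\psi(b)+\psi(b)\psi(a)=\sum_k\beta_k(a,b)\,\rho_k.\tag{7}$$
It is spanned over $A$ by $2^{\dim E}$ ordered monomials. Hence the left $C$-module
$$Q=C^s\Big/\sum_{j=1}^m C\cdot\big(\psi(a_{j1}),\dots,\psi(a_{js})\big)$$
is finitely generated over $A$.

*Step 2: a nonzero polynomial kills $Q$.* Let $\mathfrak m\subset A$ be the maximal ideal of the point $\rho_k=\sum_\nu g_k(p_\nu)$. Then $\bar C=C/\mathfrak mC$ is the Clifford algebra of $E$ for the form $(\operatorname{ev}a,\operatorname{ev}b)$.

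In $\bar C$, the elements $\psi(a)$ with $\operatorname{ev}a=0$ anticommute with all generators. Since $E$ is finite-dimensional, they generate a nilpotent ideal $\mathfrak n$, and $\bar C/\mathfrak n=\operatorname{Cl}(\mathfrak s_0)$.

The image of the matrix $(\psi(a_{ji}))$ in this quotient is $\big(\gamma([\operatorname{ev}x_j,\operatorname{ev}y_i])\big)$. Extend the $\operatorname{ev}y_i$ to a basis of $\mathfrak s_{-1}$. Lemma 4.2 then shows that this matrix consists of $s$ columns of an invertible matrix. It therefore has a left inverse, so its rows generate the left module $\operatorname{Cl}(\mathfrak s_0)^s$.

Thus $\bar Q=Q/\mathfrak mQ$ satisfies $\bar Q=\mathfrak n\bar Q$. Since $\mathfrak n$ is nilpotent, $\bar Q=0$. By Nakayama's lemma, there is $P\in1+\mathfrak m$ with
$$PQ=0 .$$
In particular $P\ne0$. Let $e$ be its degree and $P_e$ its top homogeneous component.

*Step 3: realizing $C$ by currents.* The subspace
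$$W=\big\{f\in R:\ \kappa\big((d(fx_j),y_i)\big)=0\text{ for all }i,j\big\}$$
has finite codimension in $R$. For $f\in W$ we have $[fx_j,y_i]=fa_{ji}$. The definition of $K(V)$ then gives
$$\sum_i(fa_{ji})\,w_i=0\qquad(f\in W,\ 1\le j\le m).\tag{8}$$

Apply Lemma 4.4 to $g_1,\dots,g_q$, $W$ and $P_e$ to obtain $f_\mu$ and $\eta_k$. In the ordinary, ungraded tensor product of algebras $\Lambda\otimes U(\mathcal L)$, define
$$\Psi(a)=\sum_\mu\theta_\mu\otimes f_\mu a\qquad(a\in E).$$
Since the $\theta_\mu$ anticommute, (6) gives
$$\begin{aligned}\Psi(a)\Psi(b)+\Psi(b)\Psi(a)&=\sum_{\mu,\nu}\theta_\mu\theta_\nu\otimes[f_\mu a,f_\nu b]\\&=\sum_{\mu<\nu}\omega_{(a,b)}(f_\mu,f_\nu)\,\theta_\mu\theta_\nu\otimes c\\&=\sum_k\beta_k(a,b)\,\eta_k\otimes c .\end{aligned}$$
The elements $\eta_k\otimes c$ are central. Comparing with (7), we see that
$$\psi(a)\mapsto\Psi(a),\qquad\rho_k\mapsto\eta_k\otimes c$$
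defines an algebra homomorphism $C\to\Lambda\otimes U(\mathcal L)$. This makes $\Lambda\otimes V$ a left $C$-module.

*Step 4: conclusion.* By (8), for each $j$,
$$\sum_i\Psi(a_{ji})(1\otimes w_i)=\sum_\mu\theta_\mu\otimes\sum_i(f_\mu a_{ji})w_i=0 .$$
So the $C$-linear map $C^s\to\Lambda\otimes V$ sending the $i$-th basis vector to $1\otimes w_i$ factors through $Q$. It follows that $P$ kills each $1\otimes w_i$.

The component of $P\cdot(1\otimes w_i)$ in $\Lambda^{2e}\otimes V$ is
$$P_e(\eta_1,\dots,\eta_q)\otimes c^ew_i .$$
Its first factor is nonzero. Hence $c^ew_i=0$ for every $i$. ∎

## 5. Nonzero level

**Proof of Theorem A.** We prove it for any $\kappa$ of full support, which includes the affine case.

(1) Since $c$ is injective on $V$, it is injective on $L\mathfrak g_{-1}\otimes V$. Proposition 4.1 gives $K(V)=0$, and Theorem B gives $M(V)^{\mathcal U_+}=V$. Every nonzero submodule contains a nonzero singular vector, so it meets $V$.

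(2) If $V$ is simple, then by (1) every nonzero submodule contains $V$ and so equals $M(V)$. The converse holds because $M$ is exact and faithful.

(3) By Frobenius reciprocity and (1),
$$\operatorname{Hom}_{\mathcal G}(M(V_1),M(V_2))=\operatorname{Hom}_{\mathcal L}(V_1,M(V_2)^{\mathcal U_+})=\operatorname{Hom}_{\mathcal L}(V_1,V_2).$$
So $M$ is fully faithful, and it clearly takes values in the stated category. Suppose that $c$ is injective on a $\mathcal G$-module $N$ generated by $V=N^{\mathcal U_+}$. The natural map $M(V)\to N$ is surjective. Its kernel meets $V$ trivially, so the kernel is zero by (1).

(4) Let $N\subset M(V)$ be a submodule and put $V'=N\cap V$. Then $M(V')\subset N$, and $N/M(V')$ is a submodule of $M(V/V')$ that meets $V/V'$ trivially. Since $c$ acts on $V/V'$ by a nonzero scalar, (1) gives $N=M(V')$. Conversely, $M(V')\cap V=V'$ for every submodule $V'\subset V$. ∎

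**Proof of Theorem D.** Only the last assertion remains. Suppose $\kappa(g\,\Omega_S)=0$ with $g\ne0$. Replacing $g$ by the product of its $\Gamma$-conjugates, we may assume $g\in R$.

Then $\kappa\big((d(g^2a),b)\big)=0$ for all $a,b\in L\mathfrak g$. Hence $g^2L\mathfrak g$ is an ideal of $\mathcal G$, and $g^2L\mathfrak l$ is an ideal of $\mathcal L$ not containing $c$.

For $k\in\mathbb C$, the algebra $U(\mathcal L/g^2L\mathfrak l)/(c-k)$ is nonzero by the PBW theorem, so it has a simple module $V$. For this module,
$$0\ne g^2L\mathfrak g_{-1}\otimes V\subset K(V).$$
By Theorem B, $M(V)$ is reducible. ∎

### Smaller Levi factors

From now on we are in the affine case. Let $\mathfrak z$ be the centre of $\mathfrak l$. Suppose that
$$L\mathfrak z=Z_-\oplus Z_0\oplus Z_+,$$
where the summands are graded by powers of $t$, the space $Z_0$ contains the degree-zero part, and
$$[Z_+,Z_+]=[Z_-,Z_-]=[Z_0,Z_\pm]=0\quad\text{in }\mathcal G.$$
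Put
$$\mathcal L^\flat=L\mathfrak l'\oplus Z_0\oplus\mathbb Cc\oplus\mathbb CD,\qquad \mathcal U_+^\flat=Z_+\oplus\mathcal U_+ .$$
Let $M^\flat$ be induction from $\mathcal L^\flat\oplus\mathcal U_+^\flat$ to $\mathcal G$, with $\mathcal U_+^\flat$ acting by zero. Taking $Z_\pm$ to be the parts of positive and negative degree gives the variant mentioned in §1.2.

**Corollary 5.1.** *Theorem A holds with $\mathcal L,\mathcal U_+,M$ replaced by $\mathcal L^\flat,\mathcal U_+^\flat,M^\flat$.*

*Proof.* Let $W$ be an $\mathcal L^\flat$-module on which $c$ is injective. By transitivity of induction, $M^\flat(W)=M(V)$, where $V=\operatorname{Sym}(Z_-)\otimes W$ is the $\mathcal L$-module induced from $\mathcal L^\flat\oplus Z_+$.

An element $x\in Z_+$ acts on $V$ as $\partial_x\otimes c$. Here $\partial_x$ is the derivation determined by $[x,y]=\partial_x(y)c$ for $y\in Z_-$.

If $y\in Z_-$ is killed by every $\partial_x$, then $y$ commutes with $L\mathfrak z$. It therefore has degree zero, and so $y=0$. Thus the $\partial_x$ span the dual of every finite-dimensional subspace of $Z_-$, which gives $V^{Z_+}=W$. Since $Z_+$ lowers polynomial degree, every nonzero $\mathcal L$-submodule of $V$ meets $W$.

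Together with Theorem A(1) for $V$, this proves (1) for $M^\flat(W)$. The deductions of (2)–(4) from (1) apply unchanged. ∎

**Example 5.2 (a simple weight module that is not a tensor module).** Take $\mathfrak g=\mathfrak{sl}_3$, $r=1$ and $\mathfrak l\cong\mathfrak{gl}_2$, so that $\mathfrak z=\mathbb Cz$. Write $z=p+q$ with $p,q\in\mathfrak h$ isotropic. Then $(p,q)\ne0$.

The elements $p(n)$, $n\ne0$, together with $\mathfrak h$, $c$ and $D$, span a subalgebra of $\mathcal L$. Take a character of it that is zero on these $p(n)$ and nonzero on $c$. Let $V$ be a simple quotient of the induced $\mathcal L$-module, with generator $v$. This is a weight module of nonzero level.

On $\mathbb C[q(n):n\ne0]\,v$, each $p(n)$ acts as a nonzero multiple of $\partial/\partial q(-n)$. Hence the monomials in the $q(n)$, applied to $v$, are linearly independent. An ordered monomial in the $z(n)$, applied to $v$, gives the corresponding monomial in the $q(n)$ plus terms of lower polynomial degree. So $v$ generates a free module over the Weyl algebra $\mathcal A$ generated by the $z(n)$, $n\neq0$.

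The graded module $\mathcal A$ has infinite length, as the chain of left ideals $\mathcal A\,z(1)^k$ shows. In a simple tensor weight module, the Heisenberg factor is graded-simple, so every weight vector generates an $\mathcal A$-module of finite graded length. Thus $V$ is not a tensor module in the sense of [FK2, GKMOS].

Nor is $V$ a mixed tensor module in the sense of [CF], because $z(1)$ does not act locally finitely on it. Theorem A shows that $M(V)$ is simple.

## 6. Level zero

We prove Theorem C. Here $S=\mathbb C[t^{\pm1}]$, and $V$ is simple, has level zero and satisfies (F).

We use some standard facts about parabolic subalgebras. There is a decomposition
$$\mathfrak g_{\pm1}=\bigoplus_{i\notin J}\mathfrak g^i_{\pm1},$$
where $\mathfrak g^i_{\pm1}$ is the simple $\mathfrak l$-module generated by the root vector $e_{\pm\alpha_i}$. Each summand is also simple over $\mathfrak l'$, and $[\mathfrak g_1^i,\mathfrak g_{-1}^j]=0$ for $i\neq j$.

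The module $\mathfrak g_1^i\otimes\mathfrak g_{-1}^i$ is generated by $e_{\alpha_i}\otimes e_{-\alpha_i}$, the product of a lowest and a highest weight vector. Hence $[\mathfrak g_1^i,\mathfrak g_{-1}^i]=\mathfrak l_i$.

For $i\notin J$, put
$$Y_i=\Big\{\sum_k t^k\otimes v_k\in S\otimes V:\ \sum_k a(n+k)v_k=0\text{ for all }a\in\mathfrak l_i,\ n\in\mathbb Z\Big\}.$$

**Lemma 6.1.** *$K(V)\ne0$ if and only if $Y_i\ne0$ for some $i\notin J$.*

*Proof.* Let $\widetilde K$ be the set of $\sum_j y_j\otimes w_j\in(\mathfrak g_{-1}\otimes S)\otimes V$ such that
$$\sum_j\Pi([x,y_j]_0)\,w_j=0\quad\text{for all }x\in\mathfrak g_1\otimes S .$$
It is an $S$-submodule. We have
$$\mathfrak g_{-1}\otimes S=\bigoplus_{k=0}^{r-1}t^kL\mathfrak g_{-1},\qquad \mathfrak g_{1}\otimes S=\bigoplus_{k=0}^{r-1}t^{-k}L\mathfrak g_{1},$$
and $\Pi$ kills $t^kL\mathfrak g$ for $0<|k|<r$. Since $c$ acts by zero, it follows that
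$$\widetilde K=\bigoplus_{k=0}^{r-1}t^kK(V).$$
In particular, $\widetilde K$ is stable under the action $\operatorname{ad}b\otimes1+1\otimes b$ of $b\in L\mathfrak l$.

Testing against $x\in\mathfrak g_1^i\otimes S$ shows that $\widetilde K=\bigoplus_i\widetilde K_i$, where $\widetilde K_i=\widetilde K\cap(\mathfrak g_{-1}^i\otimes S\otimes V)$. Moreover, for $u\in S\otimes V$,
$$u\in Y_i\iff\mathfrak g^i_{-1}\otimes u\subset\widetilde K_i.\tag{9}$$
So $Y_i\neq0$ implies $K(V)\ne0$.

Conversely, suppose $K(V)\neq0$, and choose $i$ with $\widetilde K_i\ne0$. Put
$$N=\mathbb C(t)\otimes_S\widetilde K_i\ \subset\ \mathfrak g_{-1}^i\otimes\mathbb C(t)\otimes V.$$
Given $w=\sum_j y_j\otimes w_j\in\widetilde K_i$ and $b\in L\mathfrak l'$, use (F) to choose $f\ne0$ with $(fb)w_j=0$ for all $j$. Then
$$f\cdot(\operatorname{ad}b\otimes1)w=(fb)\cdot w\in\widetilde K_i .$$
Hence $N$ is stable under $\operatorname{ad}b\otimes1$.

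The space $L\mathfrak l'$ spans $\mathfrak l'\otimes\mathbb C(t)$ over $\mathbb C(t)$. So $N$ is stable under $\mathfrak l'$ acting on the first tensor factor. By Burnside's theorem, it is stable under $\operatorname{End}(\mathfrak g^i_{-1})$.

Therefore $N$ contains $\mathfrak g_{-1}^i\otimes u$ for some nonzero $u\in\mathbb C(t)\otimes V$. Since $\mathfrak g_{-1}^i$ is finite-dimensional, we may clear denominators and assume that $\mathfrak g_{-1}^i\otimes u\subset\widetilde K_i$. By (9), $Y_i\ne0$. ∎

**Proof of Theorem C.** By Theorem B and Lemma 6.1, it suffices for the first assertion to show that $Y_i\ne0$ exactly when a relation (1) holds for $i$. Put $\phi_0=1$.

If (1) holds, then $\sum_k t^k\otimes\phi_kv$ is a nonzero element of $Y_i$ for every $v\ne0$.

Conversely, suppose $Y_i\ne0$. The space $Y_i$ is stable under the following operators.

* Multiplication by $t^{\pm1}$.
* The operators $1\otimes b$ for $b\in L\mathfrak l$. Indeed, for $b=b_0\otimes t^m\in L\mathfrak l$ we have $[a(n),b]=[a,b_0](n+m)$ on $V$, and $\mathfrak l_i$ is an ideal.
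* The operator $t^k\otimes v\mapsto t^k\otimes(D+k)v$, if $D$ is present. Indeed, $a(n+k)(D+k)=(D-n)\,a(n+k)$.

Choose $s\ge0$ minimal such that
$$Y'=Y_i\cap\bigoplus_{k=0}^s t^k\otimes V\ne0 .$$
The map $Y'\to V$, $\sum_k t^k\otimes v_k\mapsto v_0$, is injective by minimality of $s$. By the stability properties above, it commutes with $L\mathfrak l$ and its image is an $\mathcal L$-submodule. Since $V$ is simple, the map is bijective.

Its inverse has the form $v\mapsto\sum_{k=0}^s t^k\otimes\phi_kv$, with $\phi_0=1$ and $\phi_k\in\operatorname{End}_{L\mathfrak l}(V)$. The equations defining $Y_i$ now give (1).

Finally, suppose $V$ is smooth and (1) holds. Fix $v\in V$ and $a\in\mathfrak l_i$. Then $a(n)v=0$ for large $n$, and
$$a(n)v=-\sum_{k=1}^s\phi_k\,a(n+k)v .$$
Descending induction gives $a(n)v=0$ for all $n$. The converse is the case $s=0$ of (1). ∎

**Corollary 6.2.** *Suppose $I\setminus J$ is a single $\sigma$-orbit. Let $V$ be a simple smooth $\mathcal L$-module of any level on which $L\mathfrak l$ acts nontrivially. Then $M(V)$ is simple.*

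*Proof.* At nonzero level, apply Theorem A. Suppose the level is zero. Since the Dynkin diagram is connected, $\sum_{i\notin J}\mathfrak l_i=\mathfrak l$. The automorphism $\sigma$ permutes these ideals transitively, and $(\sigma a)(n)$ is a scalar multiple of $a(n)$. So for each $i\notin J$, the elements $a(n)$ with $a\in\mathfrak l_i$ span $L\mathfrak l$. They cannot all act by zero, and Theorem C applies. ∎
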